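# How Hard Is It to Become the Largest Party? Tight Bounds for Strategic Campaigns in Multi-District Apportionment Elections

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a multi-district apportionment election, a party may try to win more seats than every rival by persuading a limited number of voters. Bredereck et al. showed that this problem is NP-hard and asked whether it is fixed-parameter tractable in the number $m$ of parties. We show that it is W[1]-hard for every method they consider. For D'Hondt, Sainte-Laguë, and the largest-remainder method, we determine the optimal exponent up to an additive constant. Instances of length $N$ can be solved in time $N^{m+O(1)}$, whereas time $O(N^{m-2-\varepsilon})$ is impossible under the Strong Exponential Time Hypothesis, even without electoral thresholds. We also give matching upper and lower bounds for the number of districts and identify fixed-parameter tractable cases. Finally, we solve the destructive problem, previously reported to be NP-hard, in polynomial time.

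## 1 Introduction

Many parliaments are elected district by district. Each district converts votes into seats by an apportionment method [2, 14], and the seats are then added up. The party with the largest total often has the first chance to form a government. It is therefore natural to ask how many votes must change to put a given party in this position. The answer tells a campaign manager what to aim for, and it tells an auditor how close the election was.

Bredereck et al. [6] formalize this question as *multi-district apportionment winner bribery* (MAWB). They show that it is NP-complete and, for divisor sequence methods and the largest-remainder method (LRM), W[1]-hard in the number of districts. Their reductions for these methods use many parties, while real parliaments have few. They leave open the complexity in the number of parties, both for MAWB and for its destructive variant DMAWB.

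**Related Work.** The closest work is [6], which extends the conference papers [5, 12]. We use its model and the theorem numbers of its arXiv version. Bribery in elections was introduced by Faliszewski et al. [9], and Barr et al. [3] study it for coalitions of parties.

We reuse several known ideas. Guessing the value that earns the last seat appears in [6, Theorem 5], and guessing the successful rival in [6, Theorem 11]. Our two bin packing reductions are variants of those in [6, Theorems 8 and 10]. Mixed programs with few integer variables were applied to elections in [7]. Our lower bounds start from results of Bringmann, Dürr, and Węgrzycki [8], who build on Abboud et al. [1] and Jansen et al. [11].

**Our Contribution.** Let $m$ be the number of parties, $q$ the number of districts, $K$ the budget, and $N$ the input length. We write ETH and SETH for the Exponential Time Hypothesis and its strong version.

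Our main result concerns D'Hondt, Sainte-Laguë, all other stationary divisor methods, and LRM. For these methods, MAWB is solvable in time $N^{m+O(1)}$ (Theorem 1). It is W[1]-hard in $m$, and SETH excludes time $O(N^{m-2-\varepsilon})$ for every fixed $m\ge4$ (Theorem 4). The lower bounds hold without thresholds, with all parties running everywhere, and with any prescribed constant as a lower bound on the votes per seat. Their source is a district in which one particular campaign produces a tie among all parties and thereby saves a single vote.

We complement this result in three directions.

- **All methods.** For every divisor sequence method, LRM, and first-past-the-post (FPTP), the optimal running time under ETH is $N^{\Theta(m)}$ (Theorems 1 and 6). For all of these except FPTP, it is $N^{\Theta(q)}$ in terms of districts (Theorems 2 and 7).
- **Combined parameters.** MAWB is fixed-parameter tractable (FPT) in $m$ plus the largest number of seats in a district. For stationary methods and LRM, it is FPT in $m+K$ without thresholds and W[1]-hard with them (Theorems 3 and 5).
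- **Corrections.** DMAWB is in P for all methods, and FPTP-MAWB is FPT in $q$ (Theorems 1 and 2). Unless $\mathrm P=\mathrm{NP}$ or $\mathrm{FPT}=\mathrm{W[1]}$, this contradicts Theorems 7 and 9 and the second half of Theorem 10 in [6]. We identify the gaps in Section 3.

Together, these results answer the question of [6] about the number of parties in all of its cases.

## 2 Preliminaries

We write $[n]=\{1,\dots,n\}$, and $|v|$ for the sum of the coordinates of a nonnegative vector $v$. The bracket $[i=1]$ is $1$ if $i=1$ and $0$ otherwise.

### 2.1 Useful Computational Problems

In **Unary-Bin-Packing**, we ask whether items of sizes $w_1,\dots,w_n$, given in unary, fit into $k$ bins of capacity $B$. In **Vector-Subset-Sum**, we ask whether some of $n$ given vectors in $\mathbb N^r$ sum to a target $t$. We use the following facts.

- **(F1)** Unary-Bin-Packing is W[1]-hard in $k$ [11]. Under ETH, bin packing cannot be solved in time $2^{o(n)}B^{o(k)}$ [8, Theorem 1.1].
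- **(F2)** Under SETH, for all $r\ge1$ and $\varepsilon>0$, Vector-Subset-Sum in dimension $r$ cannot be solved in time $2^{o(n)}|t|^{r-\varepsilon}$ [8, Section 2.2].
- **(F3)** Under ETH, there is a $\delta_0>0$ such that Subset-Sum with at most $\ell$ items and target below $2^\ell$ cannot be solved in time $O(2^{\delta_0\ell})$. This is the textbook reduction from 3-SAT combined with sparsification [10].

The following normal form is convenient.

> **Balanced-Vector-Sum**
>
> **Given:** Vectors $v^1,\dots,v^n\in\mathbb Z_{\ge1}^k$ with $|v^j|=w$ for all $j$, a number $h\in[n]$, and $t\in\mathbb N^k$ with $|t|=hw$.
>
> **Question:** Is there a set $J\subseteq[n]$ with $\sum_{j\in J}v^j=t$?

Every solution has exactly $h$ elements. The next lemma uses only standard encodings.

**Lemma 1.** *Balanced-Vector-Sum has the following properties.*

1. *With unary numbers, it is W[1]-hard in $k+h$.*
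2. *Under ETH, there is a $\delta>0$ such that for no fixed $k\ge2$ can it be solved in time $\mathrm{poly}(n)\,w^{\delta k}$.*
3. *Under SETH, for no fixed $k\ge2$ and $\varepsilon>0$ can it be solved in time $\mathrm{poly}(n)\,w^{k-1-\varepsilon}$.*

*Proof.* Take a Vector-Subset-Sum instance in dimension $r$ whose target has coordinate sum $T>0$. Discard the vectors whose coordinate sum exceeds $T$, and fix a solution size $h$. Add $1$ to every coordinate of every vector, and add $h$ to every coordinate of the target. Then append a coordinate that brings the sum of each vector to $w=T+r+1$ and the sum of the target to $hw$. The result is a balanced instance with $k=r+1$ whose solutions are the original solutions of size $h$. Trying all $h$, we obtain (3) from (F2).

For (2), split the numbers in (F3) into $r=k-1$ blocks of $\lceil\ell/r\rceil$ bits and try all of the at most $(\ell+1)^r$ sequences of carries. This gives Vector-Subset-Sum instances with $T\le\mathrm{poly}(\ell)\,2^{\ell/r}$. Since $k/r\le2$, we can take $\delta=\delta_0/3$.

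For (1), we reduce from the W[1]-hard problem Multicolored-Clique with $g$ color classes, each numbered $1,\dots,n_0$. We use a coordinate for each color $i$, each unordered pair $\{i,j\}$ of colors, and each ordered pair $(i,j)$.

- A vertex $u$ of color $i$ has entry $1$ at $i$ and entry $u$ at every $(i,j)$.
- An edge between $u$ of color $i$ and $u'$ of color $j$ has entry $1$ at $\{i,j\}$, entry $n_0-u$ at $(i,j)$, and entry $n_0-u'$ at $(j,i)$.

All other entries are zero. The target is $n_0$ at ordered pairs and $1$ elsewhere. The solutions are exactly the multicolored cliques together with their edges, so they all have size $h=g+\binom g2$. Balancing the instance for this $h$ completes the proof. ∎

### 2.2 Apportionment Procedures

Consider a district with $\kappa$ seats and threshold $\tau$. A party with $x$ votes has *support* $\sigma(x)=x$ if $x\ge\tau$, and $\sigma(x)=0$ otherwise. This is the top-choice mode of [6]. Let $\nu$ be the total support. An allocation is defined only if $\nu>0$.

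For a party with support $\sigma$, the *priority* of its $s$-th seat, $s\in[\kappa]$, is

$$
\pi(\sigma,s)=\begin{cases}\sigma/d_s&\text{for the divisor sequence method with divisors } d_1<d_2<\cdots,\\ \sigma-s\nu/\kappa&\text{for LRM},\\ \sigma&\text{for FPTP}.\end{cases}
$$

We sort all pairs (party, $s$) by decreasing priority, breaking ties by a fixed order of the parties and then by increasing $s$. The first $\kappa$ pairs receive the seats.

For LRM, this agrees with the usual definition. The pairs of nonnegative priority are the lower quota seats. They are followed by one pair per party, in order of the remainders of the fair shares $\kappa\sigma/\nu$. Under every method, parties without support receive nothing.

If a party with support $\sigma$ gets $s\ge1$ seats and another party with support $\sigma'$ gets $s'$ seats, then

$$\pi(\sigma,s)\ge\pi(\sigma',s'+1).\tag{1}$$

As in [6], divisors are polynomially bounded and computable in polynomial time, and we assume that priorities can be compared in polynomial time. A divisor sequence method is *stationary* if $d_s$ is proportional to $s-\beta$ for a rational $\beta\in[0,1)$. D'Hondt has $\beta=0$ and Sainte-Laguë has $\beta=1/2$. Unless stated otherwise, $\mathcal R$ is FPTP, LRM, or any divisor sequence method.

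### 2.3 Strategic Campaigns and Winner Bribery Problems

There are $m$ parties and $q$ districts. District $j$ has $\kappa_j$ seats, threshold $\tau_j$, and $n_j$ votes, of which $p_{ij}$ are for party $P_i$. From now on, $\kappa=\sum_j\kappa_j$ and $\kappa_{\max}=\max_j\kappa_j$. Following [6], ballots are listed individually and $n_j>\kappa_j$, so these counts are at most $N$.

A *campaign* replaces the numbers $p_{ij}$ by nonnegative integers $x_{ij}$ with the same district totals, such that every district still has a defined allocation. Its *cost* is the number $\sum_{i,j}\max(p_{ij}-x_{ij},0)$ of moved votes. We write $\alpha(P)$ for the total number of seats of party $P$ after the campaign.

> **$\mathcal R$-MAWB**
>
> **Given:** A multi-district election, a distinguished party $P^*$, and a budget $K$.
>
> **Question:** Is there a campaign of cost at most $K$ with $\alpha(P^*)>\alpha(P)$ for all $P\ne P^*$?

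In **$\mathcal R$-DMAWB**, we ask instead for $\alpha(P^*)<\alpha(P)$ for some $P$.

The model allows a party to be absent from a district. Our algorithms handle this by fixing $x_{ij}=0$, and our reductions do not use it.

## 3 Algorithms

The seats of a party depend on the votes of all other parties. We remove this dependence by fixing the place at which the sorted list of priorities is cut off.

A *cut* for district $j$ is a triple $\gamma=(\nu,\theta,t)$. Here $\nu\in[n_j]$, $t\in[m]$, and $\theta=\pi(\sigma,s)$ for some $\sigma\in[n_j]$ and $s\in[\kappa_j]$, where priorities are computed with total support $\nu$. There are polynomially many cuts.

Number the parties in tie-breaking order. Let $A_\gamma(i,x)$ be the number of $s\in[\kappa_j]$ such that either $\pi(\sigma(x),s)>\theta$, or $\pi(\sigma(x),s)=\theta$ and $i\le t$. A vote vector $(x_1,\dots,x_m)$ *fits* $\gamma$ if

$$\sum_i x_i=n_j,\qquad \sum_i\sigma(x_i)=\nu,\qquad\sum_iA_\gamma(i,x_i)=\kappa_j.\tag{2}$$

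**Lemma 2.** *Every vector of $n_j$ votes with a defined allocation fits some cut. If a vector fits $\gamma$, then each party $P_i$ receives exactly $A_\gamma(i,x_i)$ seats.*

*Proof.* The pairs counted by $A_\gamma$ form an initial segment of the sorted list. If this segment has length $\kappa_j$, it consists of the awarded pairs. This proves the second claim.

For the first, let $\nu$ be the total support, let $(P_t,s)$ be the last awarded pair, and let $\theta$ be its priority. No later pair of $P_t$ has priority $\theta$: under FPTP we have $s=\kappa_j$, and under the other methods priorities strictly decrease in $s$. Hence exactly the awarded pairs are counted. ∎

**Theorem 1.** *$\mathcal R$-MAWB can be solved in time $(2\kappa+1)^{m-1}N^{O(1)}$. In particular, for each fixed $m$ it can be solved in time $O(N^{m+c})$, where $c$ depends only on $\mathcal R$. Moreover, $\mathcal R$-DMAWB is in P.*

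*Proof.* Let $Q$ be a set of rivals of $P^*$. For every possible vector of margins $(\alpha(P^*)-\alpha(P))_{P\in Q}$, we compute the least cost of a campaign that produces it.

We process the districts one at a time. On entering district $j$, we choose a cut $\gamma$. We then go through the parties and choose $x_{ij}\in\{0,\dots,n_j\}$ for each. This choice costs $\max(p_{ij}-x_{ij},0)$ and credits $P_i$ with $A_\gamma(i,x_{ij})$ seats.

A state records the current district, cut, and party, the three partial sums in (2), and the $|Q|$ margins accumulated so far. We discard a state if a partial sum exceeds its required value, and we leave a district only if (2) holds. All margins thus stay in $[-\kappa,\kappa]$.

The states form an acyclic graph of size $(2\kappa+1)^{|Q|}N^{O(1)}$. By Lemma 2, its complete paths describe exactly the campaigns, with their correct costs and margins. A shortest-path computation gives the desired values.

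For MAWB, let $Q$ contain all rivals and look for a positive margin vector of cost at most $K$. For DMAWB, try each singleton $Q$ and look for a negative margin of cost at most $K$. ∎

The destructive reductions in [6, Theorems 7 and 9] add a party that is to be overtaken, and then appeal to the constructive proofs. Those proofs need every edge party or element party to lose a seat, which the destructive goal does not require. In the reduction for Theorem 7, for example, any $k$ vertex districts yield a successful campaign, whether or not they form a vertex cover.

We now turn to elections with few districts.

**Theorem 2.** *$\mathcal R$-MAWB can be solved in time $N^{O(q)}$, and FPTP-MAWB in time $3^qN^{O(1)}$.*

*Proof.* Try every value $\ell$ of $\alpha(P^*)$ and every choice of cuts $\gamma_1,\dots,\gamma_q$. Process the parties one at a time, choosing for $P_i$ its votes in all districts at once. A choice is allowed if $\sum_jA_{\gamma_j}(i,x_{ij})$ equals $\ell$ for $P_i=P^*$ and is less than $\ell$ otherwise. A state consists of the current party and the $3q$ partial sums in (2). There are $N^{O(q)}$ states and transitions, and Lemma 2 gives correctness.

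For FPTP, first compute the least cost $c_{ij}$ of making $P_i$ win district $j$. To do so, run the program of Theorem 1 on that district alone, with $Q=\emptyset$, allowing only choices that give $P_i$ all seats.

Now fix $\ell$. Let $F(i,Y)$ be the least cost of distributing the districts in $Y$ among $P_1,\dots,P_i$ subject to the same seat conditions. Then

$$F(i,Y)=\min_{Y'\subseteq Y}\Big(F(i-1,Y\setminus Y')+\sum_{j\in Y'}c_{ij}\Big),$$

where $Y'$ ranges over the sets whose seat total is allowed for $P_i$. We start with $F(0,\emptyset)=0$ and $F(0,Y)=\infty$ for $Y\neq\emptyset$. We accept if $F(m,[q])\le K$ for some $\ell$. There are $3^q$ pairs $Y'\subseteq Y$. ∎

The reduction in [6, Theorem 10] creates a district for every item, so it does not bound $q$ in terms of the number of bins. It does bound the number of parties, an observation that we extend in Theorem 6.

Finally, few parties do help when no single district can change much.

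**Theorem 3.** *$\mathcal R$-MAWB is FPT in $m+\kappa_{\max}$. If $\mathcal R$ is stationary or LRM and all thresholds are zero, then it is also FPT in $m+K$.*

*Proof.* Suppose that a campaign of cost at most $K$ changes the seats of each party in each district by at most $\Delta$. We give an algorithm that is FPT in $m+\Delta$.

For each district $j$ and each $u\in\{-\Delta,\dots,\Delta\}^m$, compute the least cost $c_{ju}$ of changing the allocation in $j$ by $u$. This takes polynomial time: run the program of Theorem 1 on district $j$ with $Q=\emptyset$, and allow only choices that give each party its prescribed number of seats.

Introduce an integer variable $y_u$ for each $u$, and a real variable $\xi_{ju}\ge0$ whenever $c_{ju}$ is finite. Require

$$\sum_u\xi_{ju}=1\ \text{ for all }j,\qquad\sum_j\xi_{ju}=y_u\ \text{ for all }u,\qquad\sum_{j,u}c_{ju}\xi_{ju}\le K.$$

Also require that $P^*$ lead every rival by at least one seat after $\sum_uy_uu$ is added to the initial seat totals.

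For integral $y$, the equations define a transportation polytope, whose vertices are integral. The program is therefore feasible exactly if a successful campaign exists. It has $(2\Delta+1)^m$ integer variables, and mixed integer feasibility is FPT in the number of integer variables [13].

The first claim follows with $\Delta=\kappa_{\max}$. For the second, note that $K$ moves change a fair share by at most $K\kappa_j/n_j\le K$. So $\Delta=K+2m+2$ works if seat counts are always within $m+1$ of fair shares.

This is clear for LRM. For a stationary method with divisors $s-\beta$, let $\lambda$ be the priority of the last awarded seat. A party with $x$ votes and $s$ seats satisfies $|x/\lambda-s|\le1$. Summing over the parties gives $|n_j/\lambda-\kappa_j|\le m$, and hence $|x/\lambda-x\kappa_j/n_j|\le m$. ∎

## 4 Lower Bounds

### 4.1 Few Parties and No Thresholds

In this subsection, $\mathcal R$ is a stationary method with divisors $s-\beta$, or LRM, for which we set $\beta=1$. Fix any integer $a\ge3$ such that $a\beta$ is an integer. The parties are $P^*,C_1,\dots,C_k$, in this tie-breaking order, so $m=k+1$.

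We build districts in which additional seats for $P^*$ cost at least $a$ votes each, except for a possible discount of one vote in total. The discount is available only if the campaign improves the margins of $P^*$ over all rivals by prescribed amounts.

Let $v\in\mathbb Z_{\ge1}^k$ and $w=|v|$. Let $S\ge\max(2aw,\,2K+1)$ be an integer, and put $V=a(S+w-\beta)-1$. The *tie district* $D(v)$ has threshold zero and $\kappa_D=m(S+w-1)+1$ seats. Its $mV$ votes are distributed as follows:

$$P^*:\ V-(aw-1)=a(S-\beta),\qquad C_i:\ V+av_i-[i=1].$$

**Lemma 3.** *The district $D(v)$ has the following properties.*

1. *Initially, $P^*$ has $S$ seats and $C_i$ has $S+w+v_i-1$ seats.*
2. *There is a campaign of cost $aw-1$ in which $P^*$ gains $w$ seats and each $C_i$ loses $v_i$ seats.*
3. *Consider a campaign of cost $c\le K$ in which $P^*$ gains $G$ seats and each $C_i$ loses $x_i$ seats, where these numbers may be negative. If $c<aG$, then $c=aG-1$ and $G\ge w$. If moreover $G=w$, then $x_i=v_i$ for all $i$.*

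*Proof.* Consider any distribution of the $mV$ votes, together with a proposed allocation of $S+G$ seats to $P^*$ and $S+w+v_i-1-x_i$ seats to $C_i$. These numbers sum to $\kappa_D$ exactly if $\sum_ix_i=G$, which we assume. Put

$$y=S+G-\beta,\qquad z_i=S+w+v_i-x_i-\beta.$$

Define integers $e_0,\dots,e_k$ by writing the votes of $P^*$ as $ay-e_0$ and those of $C_i$ as $az_i-e_i$. Since $y+\sum_iz_i=m(S+w-\beta)$, we have

$$e_0+e_1+\dots+e_k=m.\tag{3}$$

Under LRM, the number of votes per seat is $\lambda=mV/\kappa_D=a-\eta$, where $\eta=(a+m)/\kappa_D$. From $a+m\le am$ and $\kappa_D>mS$ we get $0<\eta<a/S$. Therefore

$$2w\eta<1,\qquad(2K+1)\eta<a,\qquad\lambda>2.\tag{4}$$

The relevant priorities are as follows.

| | last seat of $P^*$ | next seat of $C_i$ |
|---|---|---|
| stationary | $a-e_0/y$ | $a-e_i/z_i$ |
| LRM | $\eta y-e_0-\lambda$ | $\eta z_i-e_i-\lambda$ |

*Proof of (1).* Take the initial votes and set $G=0$ and all $x_i=0$. Then $e_0=0$, $e_i\in\{1,2\}$, and $0<z_i-y\le2w$. By the table and (4), the next seat of $C_i$ has lower priority than the last seat of $P^*$.

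The last seat of $C_i$ has higher priority than the last seat of $P^*$. For a stationary method, its priority is $(az_i-e_i)/(z_i-1)>a$. For LRM, it is $\eta z_i-e_i>\eta y-\lambda$. Thus the proposed seats are exactly the $\kappa_D$ pairs of highest priority.

*Proof of (2).* Move $av_i-[i=1]$ votes from each $C_i$ to $P^*$. Every party now has $V$ votes. Each receives $S+w-1$ seats, and the remaining seat goes to $P^*$ by tie-breaking.

*Proof of (3).* Apply the notation to the actual outcome of the campaign. Since $0\le c<aG$, we have $G\ge1$, so $P^*$ has a seat. It has gained $aG-e_0$ votes, which is at most $c$. Hence $e_0\ge aG-c\ge1$. Inequality (1) gives, for every $i$,

$$\frac{e_0}{y}\le\frac{e_i}{z_i}\quad\text{(stationary)},\qquad e_0-e_i\le\eta(y-z_i)\quad\text{(LRM)}.\tag{5}$$

We claim that $e_i\ge1$ for all $i$. For a stationary method, this follows from (5) because $y,z_i>0$.

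For LRM, suppose that $b=e_0-e_i\ge1$. Initially $P^*$ has fewer votes than $C_i$, so afterwards it leads $C_i$ by at most $2K$ votes. This means $a(y-z_i)\le2K+b\le(2K+1)b$. Now (5) and (4) give $b\le\eta(2K+1)b/a<b$, a contradiction. So $e_i\ge e_0\ge1$.

By (3), all of $e_0,\dots,e_k$ equal $1$. Thus $c=aG-1$. Moreover, (5) gives $z_i\le y$, that is,

$$G+x_i\ge w+v_i\qquad\text{for all }i.$$

Summing over $i$ yields $mG\ge mw$. If $G=w$, then $x_i\ge v_i$ for all $i$, and equality holds because both vectors have sum $w$. ∎

**Example 1.** Take D'Hondt with $a=3$, $v=(1,2)$, $K=8$, and $S=18$. The votes are $(54,64,68)$, and the $61$ seats are allocated as $(18,21,22)$. Eight moves lead to the votes $(62,62,62)$ and the seats $(21,20,20)$. Every other allocation with $21$ seats for $P^*$ requires at least nine moves.

We can now prove our main result.

**Theorem 4.** *Let $\mathcal R$ be a stationary divisor method or LRM.*

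1. *$\mathcal R$-MAWB is W[1]-hard with respect to the number $m$ of parties.*
2. *Under ETH, it cannot be solved in time $f(m)N^{o(m)}$ for any function $f$.*
3. *Under SETH, it cannot be solved in time $O(N^{m-2-\varepsilon})$ for any fixed $m\ge4$ and $\varepsilon>0$.*

*This holds even if all thresholds are zero, all parties run in all districts, and every district has more than $a-1$ votes per seat.*

*Proof.* We reduce from Balanced-Vector-Sum.

*Construction.* Given $v^1,\dots,v^n$, $w$, $h$, and $t$, set $K=h(aw-1)$. Define a padding vector

$$v^0=t-\sum_{j=1}^nv^j+(nw+1)(1,\dots,1).$$

Its entries are positive, and its sum $w_0=hw-nw+k(nw+1)$ exceeds $hw$. We create the tie districts $D(v^0),\dots,D(v^n)$, all with $S=2aw_0$. This value meets the requirements of Lemma 3.

We add one district with threshold zero and

$$Z=2nw+w_0-n-hw+1\ge1$$

seats. It has $aZ+m$ votes, all for $P^*$.

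Every district has more than $a-1$ votes per seat; for tie districts, this follows from $mV\ge a\kappa_D-a-m$ and $\kappa_D>a+m$. The total number of votes is $O(a^2m^2n^2w)$.

*Initial seat allocation.* By Lemma 3(1), $C_i$ leads $P^*$ in $D(v^j)$ by $|v^j|+v^j_i-1$ seats. Its overall lead is thus

$$(nw+w_0)+(t_i+nw+1)-(n+1)-Z=hw+t_i-1.$$

Suppose a campaign gives $P^*$ a total gain of $\Gamma$ seats and gives $C_i$ a total loss of $X_i$ seats. It is successful exactly if

$$\Gamma+X_i\ge hw+t_i\qquad\text{for all }i\in[k].\tag{6}$$

*Correctness.* If $J$ solves the given instance, apply Lemma 3(2) in $D(v^j)$ for each $j\in J$. This costs $K$ and gives $\Gamma=hw$ and $X=t$, so (6) holds.

Conversely, consider a successful campaign of cost at most $K$. Summing (6) and using $\sum_iX_i=\Gamma$, we get $\Gamma\ge hw$.

Call a district *discounted* if the cost spent there is less than $a$ times the number of seats that $P^*$ gains there. The last district is not discounted, since $P^*$ cannot gain seats in it. Let $J$ be the set of indices of discounted tie districts. By Lemma 3(3), each of them saves exactly one vote, so

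$$ahw-h=K\ge a\Gamma-|J|\ge ahw-|J|.$$

Hence $|J|\ge h$.

Again by Lemma 3(3), a discounted district $D(v^j)$ costs at least $a|v^j|-1$. Since $aw_0-1>K$, we have $0\notin J$. The budget $h(aw-1)$ now forces $|J|=h$, a cost of exactly $aw-1$ in each of these districts, and no moves elsewhere.

So $P^*$ gains exactly $w$ seats in each district of $J$, and Lemma 3(3) gives $X=\sum_{j\in J}v^j$. As $\Gamma=hw$, condition (6) says that $X\ge t$ coordinatewise. Both vectors have sum $hw$, so $X=t$.

*Running times.* The reduction takes polynomial time for unary inputs and has $m=k+1$, so (1) follows from Lemma 1(1). For fixed $k$, it takes time $\mathrm{poly}(n)\,w$ and produces an instance with $N=O(n^2w)$. Thus (2) follows from Lemma 1(2) with a sufficiently large constant $k$.

For (3), we may assume $\varepsilon\le1$, so that $m-2-\varepsilon\ge1$. An algorithm with the stated running time would solve Balanced-Vector-Sum in time $\mathrm{poly}(n)\,w^{k-1-\varepsilon}$, contradicting Lemma 1(3). ∎

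### 4.2 Few Parties and Thresholds

With thresholds, hardness persists for small budgets and extends to all divisor sequences.

A district is *safe for* a party if this party has $2\tau$ votes, no other party has any, and the threshold $\tau$ exceeds $K$, $m$, and the district's number of seats. The party then receives all these seats after every campaign within the budget.

**Theorem 5.** *If $\mathcal R$ is stationary or LRM, then $\mathcal R$-MAWB is W[1]-hard with respect to $m+K$.*

*Proof.* We begin with a stability observation. Consider a district with $\kappa'$ seats, and let the positive supports be $L's_i+e_i$, where the $s_i$ are positive integers summing to $\kappa'$. Suppose that $|e_i|\le K$ for all $i$, that $|\sum_ie_i|\le K$, and that $K\ge1$. Then there is a constant $C$, depending only on $\mathcal R$, such that the allocation is $(s_i)$ whenever $L'\ge CK\kappa'$.

For a stationary method, first suppose that all $e_i$ are zero. The $s_i$-th priority of party $i$ is then at least $L'$, and its next one is at most $L'-(1-\beta)L'/(\kappa'+1)$. The $e_i$ change each priority by at most $K/(1-\beta)$, which is less than half of this gap for large $C$. For LRM, each fair share is within $2\kappa'K/(L'\kappa'-K)<1/2$ of $s_i$. So the remainder seats go exactly to the parties whose fair share is below $s_i$.

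Now take an instance of Balanced-Vector-Sum. Use the parties $P^*,C_1,\dots,C_k$ and the budget $K=h$. Put $\kappa'=(w+2)w$, and choose an integer $L\ge2CK\kappa'+K$. For each $v^j$, create a district with $\kappa'$ seats and threshold $Lw$. In it, $P^*$ has $Lw-1$ votes and $C_i$ has $L(w+1)v^j_i$ votes.

Within the budget, every $C_i$ keeps at least $Lw$ votes. By the observation, such a district has only two possible outcomes.

- If $P^*$ misses the threshold, then $C_i$ gets $(w+2)v^j_i$ seats. Here $L'=L(w+1)/(w+2)$.
- If $P^*$ reaches the threshold, then it gets $w$ seats and $C_i$ gets $(w+1)v^j_i$ seats. Here $L'=L$.

The second outcome costs one move. Add safe districts so that each $C_i$ initially leads $P^*$ by $hw+t_i-1$ seats.

The affordable outcomes now correspond to the sets $J$ with $|J|\le h$, and they have $\Gamma=|J|w$ and $X=\sum_{j\in J}v^j$. As in the previous proof, (6) holds exactly if $|J|=h$ and $X=t$. Lemma 1(1) completes the proof. ∎

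**Theorem 6.** *Let $\mathcal R$ be FPTP, LRM, or any divisor sequence method. Then $\mathcal R$-MAWB is W[1]-hard with respect to $m$, and under ETH it cannot be solved in time $f(m)N^{o(m)}$.*

*Proof.* We reduce from Unary-Bin-Packing. The parties are $P^*,R,C_1,\dots,C_k$, in this tie-breaking order, and the budget is $K=n$. Let $\tau=n+k+3+\sum_jw_j$.

For item $j$, create a district with $w_j$ seats and threshold $\tau$. In it, $R$ has $\tau$ votes, every $C_i$ has $\tau-1$ votes, and $P^*$ has none. Safe districts give $B+2$ seats to $P^*$, $B+1$ seats to $R$, and one seat to each $C_i$.

Party $P^*$ cannot reach the threshold in an item district. It therefore wins exactly if $R$ gets no seats in the item districts and each $C_i$ gets at most $B$ seats there.

A successful campaign must change all $n$ item districts, so it moves exactly one vote in each. This vote must be taken from $R$, since otherwise $R$ receives the first seat. For the allocation to be defined, the vote must go to some $C_i$, which then receives all $w_j$ seats.

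Thus successful campaigns correspond exactly to packings. The reduction takes polynomial time and has $m=k+2$, so (F1) applies. ∎

### 4.3 Few Districts

The exponent in Theorem 2 is also optimal up to a constant factor. We combine (F1) with a simplified form of the reduction in [6, Theorem 8].

**Theorem 7.** *Let $\mathcal R$ be LRM or any divisor sequence method. Under ETH, $\mathcal R$-MAWB cannot be solved in time $f(q)N^{o(q)}$, even if all thresholds are zero.*

*Proof.* Take a Unary-Bin-Packing instance with $k\ge2$. After rejecting trivial no-instances and adding items of size one, we may assume that $w_j\le B$ and $\sum_jw_j=kB$.

*Construction.* Let $K=kB$. In tie-breaking order, the parties are $P^*$, then $n+K$ dummy parties for each bin, then item parties $E_1,\dots,E_n$, and finally a blocker.

Each bin has a district with $n$ seats. In it, $P^*$ has $M-B$ votes, each dummy party of this bin has $M$ votes, $E_j$ has $M+w_j$ votes, and all other parties have none. One further district has $k-1$ seats and $M$ votes, all for the blocker. Thus $q=k+1$.

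We choose a polynomially bounded $M>m+2kK$. For a divisor sequence method, we also require

$$\frac{M-2K}{d_1}>\frac{M+2K}{d_2}\qquad\text{and}\qquad\frac{M-K}{d_{k-1}}>\frac K{d_1}.$$

Then, after any campaign within the budget, the blocker keeps its district, and each bin district gives one seat to each of its $n$ strongest parties. For LRM, the first statement follows from $M>2kK$. The second holds because a bin district has more than $4K$ votes per seat, while its initially supported parties differ by at most $4K$ votes.

*Correctness.* Given a packing, move $w_j$ votes from $E_j$ to $P^*$ in the district of the bin containing item $j$. In each bin district, $P^*$ and the item parties of that bin now have $M$ votes. By tie-breaking, the seats of these item parties go to $P^*$ and to dummy parties. So $P^*$ has $k$ seats and every rival has at most $k-1$.

Conversely, to beat the blocker, $P^*$ needs a seat in every bin district. In each of them, at least $n$ dummy parties retain at least $M$ votes, so $P^*$ must gain at least $B$ votes. Hence exactly $B$ votes are moved in each bin district, and no party other than $P^*$ gains votes.

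Only the $n$ item parties can then have more than $M$ votes, and each that does receives a seat. Since $E_j$ has fewer than $k$ seats, it has lost at least $w_j$ votes in some bin district. Assigning item $j$ to such a bin yields a packing. The claim follows from (F1). ∎

## 5 Conclusion and Future Work

We have shown that having few parties does not make it easy to compute a campaign for becoming the largest party. For the standard proportional methods, each additional party raises the optimal exponent by one, up to a bounded total error. Table 1 summarizes our results.

| Problem and parameter | FPTP | stationary methods, LRM | other divisor sequences |
|---|---|---|---|
| MAWB, $m$ | W[1]-hard, $N^{\Theta(m)}$ | W[1]-hard, $N^{m\pm O(1)}$ | W[1]-hard, $N^{\Theta(m)}$ |
| MAWB, $q$ | FPT | $N^{\Theta(q)}$ | $N^{\Theta(q)}$ |
| MAWB, $m+\kappa_{\max}$ | FPT | FPT | FPT |
| MAWB, $m+K$ | not treated | W[1]-hard; FPT without thresholds | not treated |
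| DMAWB | P | P | P |

*Table 1: Overview of our results. The lower bound in $N^{m\pm O(1)}$ assumes SETH. The other running-time lower bounds assume ETH.*

Three questions remain open. First, we have not determined the additive constant in the optimal exponent. Second, for arbitrary divisor sequences, our lower bound in $m$ uses thresholds and is tight only up to a constant factor in the exponent. Third, we do not know whether D'Hondt-MAWB is FPT in the combined parameter $m+q$. Such an instance is described by $O(mq\log N)$ bits, so a W[1]-hardness proof would need a much stronger compression than the reductions given here.
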